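\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathbf}
\newcommand{\mb}{\mathbb}
\newcommand{\vep}{\varepsilon}
\newcommand{\on}{\operatorname}

\begin{document}
\title[Seshadri Constants of Toric Tangent Bundles]{Seshadri Constants of Toric Tangent Bundles via a Curve of Least Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
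We give a short, elementary proof of a theorem of C.-W. Chang: projective space is the only smooth projective toric variety whose tangent bundle has positive Seshadri constant at some point. A single rational curve of least degree through the point forces the polytope of the variety to be a simplex. The argument is the same for every point and in every characteristic. It needs no minimal model program, no primitive collections and no induction.
\end{abstract}
\maketitle

We work over an algebraically closed field $\mf k$ of arbitrary characteristic. Varieties and curves are integral, and points are closed.
Seshadri constants were introduced by Demailly \cite{Dem92} to quantify the positivity of a line bundle at a point. We use the version for coherent sheaves due to Fulger and Murayama \cite[Section 3]{FM21}. If $\mc G$ is a coherent sheaf on a smooth projective curve, let $\mu_{\min}(\mc G)$ be the least value of $\deg\mc H/\on{rk}\mc H$ over its quotients $\mc H$, where torsion quotients count as $\infty$. Put $\overline\mu_{\min}(\mc G)=\mu_{\min}(\mc G)$ in characteristic $0$, and $\overline\mu_{\min}(\mc G)=\lim_{e\to\infty}q^{-e}\mu_{\min}((F^e)^*\mc G)$ in characteristic $q>0$, with $F$ the absolute Frobenius. For a coherent sheaf $\mc F$ on a projective variety $X$ and a point $p\in X$, one sets
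\[
\vep(\mc F,p):=\inf_{p\in C\subseteq X}\frac{\overline\mu_{\min}(\nu^*\mc F)}{\on{mult}_p(C)},
\]
where $C$ runs over the curves through $p$ and $\nu\colon\widetilde C\to C$ always denotes the normalization. A Frobenius pullback preserves surjections and multiplies the degree of an invertible sheaf by $q$. Hence, in any characteristic and for any curve $C$ through $p$,
\begin{equation}\label{eq:quotient}
\vep(\mc F,p)\leq\frac{\deg\mc Q}{\on{mult}_p(C)}\qquad\text{for every invertible quotient $\mc Q$ of $\nu^*\mc F$.}
\end{equation}

Mori \cite{Mor79} proved that $\mb P^n$ is the only smooth projective variety of dimension $n$ with ample tangent bundle. Fulger and Murayama proposed that positivity at one point should be enough.

\begin{conjecture}[{\cite[Conjecture 4.9]{FM21}}]\label{conj}
A smooth projective variety $X$ of dimension $n$ with $\vep(T_X,p)>0$ at some point $p$ is isomorphic to $\mb P^n$.
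\end{conjecture}

They proved this for surfaces, for Fano manifolds and, by means of \cite{CMSB02}, for general $p$ in characteristic $0$ \cite[Proposition 4.8 and Corollary 4.12]{FM21}. Chang settled the toric case and derived a formula from it. Our aim is a simpler proof of these two results.

\begin{theorem}[{\cite[Theorem 0.2]{Cha22}}]\label{thm:main}
Let $X$ be a smooth projective toric variety of dimension $n\geq1$, and let $p\in X$ be any point. Then $\vep(T_X,p)>0$ implies $X\simeq\mb P^n$.
\end{theorem}

\begin{corollary}[{\cite[Corollary 0.3]{Cha22}}]\label{cor:formula}
On a smooth projective toric variety $X$ of dimension $n\geq2$ with torus invariant prime divisors $D_\rho$, every point $p$ satisfies
\[
\vep(T_X,p)=\min_\rho\vep(\mc O_X(D_\rho),p).
\]
\end{corollary}

The proof in \cite{Cha22} depends on the position of $p$. For $p$ in the dense torus, it combines a criterion on the fan with Batyrev's theorem that some primitive collection has sum zero \cite[Proposition 3.2]{Bat91}. For $p$ in the boundary, it splits the normal sequence of an invariant divisor, applies induction on $n$, and ends with a case analysis of the fan, again using Batyrev's theorem.

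We treat all points at once. Embed $X$ by a lattice polytope $P$, and take a rational curve $C$ through $p$ of least degree $d$. Orbits of one-parameter subgroups show that $P$ has height at least $d$ over each facet (Lemma~\ref{lem:short}). Positivity of $T_X$ shows that $C$ meets at least $n+1$ invariant prime divisors, each with positive intersection number (Lemma~\ref{lem:meet}). The heights of a point of $P$ over the corresponding facets, weighted by these numbers, add up to $d$. These facts are compatible only if $P$ is a simplex (Proposition~\ref{prop:simplex}). Apart from \eqref{eq:quotient}, we use only the basic dictionary between toric varieties and polytopes.

Several ingredients have precedents. The use of a rational curve of minimal degree through a fixed point goes back to Mori \cite{Mor79}, although we need none of his deformation theory. The two kinds of quotients of $T_X$ in Lemma~\ref{lem:meet} occur, separately, in Chang's two cases \cite[Proposition 1.7 and Section 2]{Cha22}. Closest to Section~\ref{sec:criterion} is the work of Lebovitz and Stapleton \cite[Lemma 2.5 and Proposition 2.10]{LS23}. They compute the degrees of one-parameter curves as widths of $P$, and bound the degree of a nef curve class from below by such a width; see also \cite[Lemma 3.11]{AHN19}. Proposition~\ref{prop:simplex} analyzes the case of equality in their bound, and Lemma~\ref{lem:short} makes this analysis available at boundary points. When $T_X$ is ample, Theorem~\ref{thm:main} is due to Mabuchi \cite{Mab78}, who used the normal bundles of the invariant divisors, and Wu \cite{Wu24} gave a proof through the angles of the two-dimensional faces of $P$. Fujino and Sato \cite{FS26} recently treated ample subsheaves of $T_X$ by toric Mori theory.

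\section{A numerical criterion}\label{sec:criterion}

This section shows how to recognize $\mb P^n$ from the intersection numbers of one curve. The tangent bundle plays no role yet. The toric facts recalled below can be found in \cite[Chapters 3, 4 and 6]{CLS11}; see \cite{Dan78} for an arbitrary ground field.

\begin{notation}\label{notation}
Let $X=X(\Delta)$ be a smooth projective toric variety of dimension $n\geq1$, where $\Delta$ is a fan in $N_{\mb R}$, $N\simeq\mb Z^n$, and $M=\on{Hom}(N,\mb Z)$.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item A ray $\rho\in\Delta(1)$ has a primitive generator $v_\rho$ and determines a smooth invariant prime divisor $D_\rho$. For $m\in M$ we have $\on{div}(\chi^m)=\sum_\rho\langle m,v_\rho\rangle D_\rho$.
\item The maximal cones $\sigma$ give invariant charts $U_\sigma\simeq\mb A^n$ covering $X$. The coordinates $x_1,\dots,x_n$ of a chart are the characters of a basis of $M$.
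\item Fix a very ample divisor $L=\sum_\rho a_\rho D_\rho$, and put
\[
\ell_\rho(m):=\langle m,v_\rho\rangle+a_\rho,\qquad
P:=\{m\in M_{\mb R}\mid\ell_\rho(m)\geq0\ \text{for all}\ \rho\}.
\]
Then $P$ is an $n$-dimensional lattice polytope with normal fan $\Delta$. The characters $\chi^m$ with $m\in P\cap M$ form a basis of $H^0(X,\mc O_X(L))$ and embed $X$ equivariantly in a projective space. The degree of a curve $C$ is $\deg C:=L\cdot C$.
\end{enumerate}
\end{notation}

Intersecting $L+\on{div}(\chi^m)=\sum_\rho\ell_\rho(m)D_\rho$ with a curve $C$ gives
\begin{equation}\label{eq:degree}
\sum_\rho(D_\rho\cdot C)\,\ell_\rho(m)=\deg C\qquad\text{for all}\ m\in M.
\end{equation}
The right side does not depend on $m$, so
\begin{equation}\label{eq:relation}
\sum_\rho(D_\rho\cdot C)\,v_\rho=0.
\end{equation}

\begin{lemma}\label{lem:short}
For every $p\in X$ and every $\rho\in\Delta(1)$, there is a rational curve through $p$ of degree at most $\max_P\ell_\rho$.
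\end{lemma}

\begin{proof}
The one-parameter subgroup $\lambda$ corresponding to $v_\rho$ acts in homogeneous coordinates by
\[
\lambda(t)\cdot[y_m]_{m\in P\cap M}=[t^{\langle m,v_\rho\rangle}y_m]_{m\in P\cap M}=[t^{\ell_\rho(m)}y_m]_{m\in P\cap M}.
\]
The last entries are polynomials in $t$ of degree at most $\max_P\ell_\rho$. So if $y\in X$ is not fixed by $\lambda$, the closure of its $\lambda$-orbit is a rational curve of degree at most $\max_P\ell_\rho$.

If $p$ is not fixed, take $y=p$. Otherwise choose a chart $U_\sigma\simeq\mb A^n$ containing $p$. On it $\lambda$ acts diagonally and nontrivially, so some coordinate vector $e_i$ has weight $b\neq0$. Take $y=p+e_i$. Its orbit $\{p+t^be_i\mid t\in\mf k^*\}$ has $p$ in its closure.
\end{proof}

In particular, there are rational curves through every point of $X$.

\begin{proposition}\label{prop:simplex}
Let $C$ have the least degree among the rational curves through a point $p\in X$. Assume that $D_\rho\cdot C\geq0$ for all $\rho$, with strict inequality for at least $n+1$ rays. Then $\Delta$ is the standard fan of $\mb P^n$.
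\end{proposition}

\begin{proof}
Put $d=\deg C$ and $S=\{\rho\mid D_\rho\cdot C>0\}$. For $\rho\in S$, let $m_\rho$ be a vertex of $P$ at which $\ell_\rho$ is largest. By \eqref{eq:degree}, Lemma~\ref{lem:short} and the minimality of $d$,
\[
d=\sum_{\tau\in S}(D_\tau\cdot C)\,\ell_\tau(m_\rho)\ \geq\ \ell_\rho(m_\rho)\ \geq\ d.
\]
Equality holds throughout, and $d>0$. Hence
\[
D_\rho\cdot C=1,\qquad\ell_\rho(m_\rho)=d,\qquad\ell_\tau(m_\rho)=0\quad\text{for}\ \tau\in S\setminus\{\rho\}.
\]
The points $m_\rho$ are therefore affinely independent. As $|S|\geq n+1$, they are the vertices of an $n$-simplex $Q\subseteq P$, whose barycentric coordinates are the functions $\ell_\rho/d$ with $\rho\in S$. These functions are nonnegative on $P$, so $P=Q$.

Thus $\Delta$ is the normal fan of a simplex. Its rays are the $n+1$ members of $S$, and any $n$ of them span a maximal cone. By smoothness any $n$ of the $v_\rho$ form a basis of $N$, and $\sum_{\rho\in S}v_\rho=0$ by \eqref{eq:relation}. This is the fan of $\mb P^n$.
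\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We keep Notation~\ref{notation}.

\begin{lemma}\label{lem:meet}
Let $C\subseteq X$ be a curve such that every invertible quotient of $\nu^*T_X$ has positive degree. Then $D_\rho\cdot C\geq0$ for all $\rho$, with strict inequality for at least $n+1$ rays.
\end{lemma}

\begin{proof}
Let $S=\{\rho\mid D_\rho\cap C\neq\emptyset\}$, so that $D_\rho\cdot C=0$ for $\rho\notin S$. For $\rho\in S$ we have $D_\rho\cdot C>0$. This is clear if $C\not\subseteq D_\rho$. If $C\subseteq D_\rho$, it follows by pulling back the surjection of $T_X|_{D_\rho}$ onto the normal bundle $\mc O_X(D_\rho)|_{D_\rho}$.

Suppose that $|S|\leq n$. By \eqref{eq:relation}, the $v_\rho$ with $\rho\in S$ do not span $N_{\mb R}$, so some primitive $m\in M$ is orthogonal to all of them. Then $\chi^m$ is a unit on the open neighborhood $U=X\setminus\bigcup_{\rho\notin S}D_\rho$ of $C$, and $\omega=d\chi^m/\chi^m$ is a regular $1$-form on $U$. In any chart $U_\sigma$, write $\chi^m=x_1^{r_1}\cdots x_n^{r_n}$. Then
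\[
\omega=\sum_{i=1}^n r_i\frac{dx_i}{x_i},
\]
where $x_i$ is a unit on $U\cap U_\sigma$ whenever $r_i\neq0$. Since $m$ is primitive, some $r_i$ is nonzero in $\mf k$. Hence $\omega$ vanishes nowhere on $U$ and defines a surjection $\nu^*T_X\to\mc O_{\widetilde C}$. This quotient has degree $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a rational curve $C$ through $p$ of least degree; one exists by Lemma~\ref{lem:short}. Since $\vep(T_X,p)>0$, inequality \eqref{eq:quotient} shows that every invertible quotient of $\nu^*T_X$ has positive degree. By Lemma~\ref{lem:meet}, Proposition~\ref{prop:simplex} applies to $C$. So $\Delta$ is the standard fan and $X\simeq\mb P^n$.
\end{proof}

\begin{remark}
The proof exhibits a curve that witnesses $\vep(T_X,p)\leq0$. If $X\not\simeq\mb P^n$, then for every $p$ and every choice of $L$, the bundle $\nu^*T_X$ fails to be ample on each rational curve of least degree through $p$. Compare the form of Mori's theorem in \cite[Theorem V.3.2]{Kol96}, which also involves only the rational curves through one point.
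\end{remark}

\section{Consequences for Seshadri constants}

Nothing in this section is needed for Theorem~\ref{thm:main}. We first deduce the formula, along the lines of \cite[Proposition 3.1]{Cha22}.

\begin{proof}[Proof of Corollary~\ref{cor:formula}]
The toric Euler sequence \cite[Theorem 8.1.6]{CLS11} gives a surjection $\bigoplus_\rho\mc O_X(D_\rho)\to T_X$. On a smooth curve, a quotient of a direct sum of line bundles of degree at least $c$ has slope at least $c$. Applying this to $\nu^*T_X$ and its Frobenius pullbacks gives $\overline\mu_{\min}(\nu^*T_X)\geq\min_\rho D_\rho\cdot C$ for every curve $C$. Therefore
\begin{equation}\label{eq:lower}
\vep(T_X,p)\geq\min_\rho\vep(\mc O_X(D_\rho),p).
\end{equation}

If $\vep(T_X,p)>0$, then $X=\mb P^n$ and the $D_\rho$ are hyperplanes, so the right side is $1$. As $n\geq2$, the normal bundle of a line through $p$ has a quotient $\mc O(1)$, and \eqref{eq:quotient} gives equality.

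If $\vep(T_X,p)\leq0$, we must show that $\vep(T_X,p)\leq(D_\rho\cdot C)/\on{mult}_p(C)$ for every $\rho$ and every curve $C$ through $p$. This is obvious when $D_\rho\cdot C\geq0$. Otherwise $C\subseteq D_\rho$, so $\nu^*\mc O_X(D_\rho)$ is a quotient of $\nu^*T_X$, and \eqref{eq:quotient} applies.
\end{proof}

Chang also considers the following condition on a fan:
\begin{itemize}
\item[$(\dagger)$] every nontrivial relation $\sum_\rho c_\rho v_\rho=0$ with real $c_\rho\geq0$ has at least $n+1$ nonzero coefficients.
\end{itemize}
For smooth projective varieties, his criterion \cite[Theorem 1.12]{Cha22} follows from the above without the minimal model program. Let $1\in X$ be the identity of the dense torus.

\begin{corollary}\label{cor:dagger}
For a smooth projective toric variety $X=X(\Delta)$ of dimension $n\geq1$, the inequality $\vep(T_X,1)>0$ is equivalent to $(\dagger)$.
\end{corollary}

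\begin{proof}
If $\vep(T_X,1)>0$, then $\Delta$ is the standard fan of $\mb P^n$, which satisfies $(\dagger)$. Conversely, assume $(\dagger)$, and let $C$ be a rational curve of least degree through $1$. It lies in no $D_\rho$, so the numbers $D_\rho\cdot C$ are nonnegative, and by \eqref{eq:degree} they are not all zero. By \eqref{eq:relation} and $(\dagger)$, at least $n+1$ of them are positive. Proposition~\ref{prop:simplex} gives $X=\mb P^n$. Then $\vep(T_X,1)\geq1$ by \eqref{eq:lower}, whose proof works for all $n\geq1$.
\end{proof}

In \cite{Cha22} this equivalence is stated for all proper $\mb Q$-factorial toric varieties. With the definition of $\vep$ recalled above, however, $(\dagger)$ does not imply positivity for singular varieties.

\begin{example}
Let $\on{char}\mf k\neq2$, and let $X=\mb P(1,1,2)$ be the cone $\{ac=b^2\}$ in $\mb P^3$ with coordinates $[a:b:c:z]$. Its fan has ray generators $(1,0)$, $(0,1)$, $(-1,-2)$, so it satisfies $(\dagger)$. The line $C=\{a=b=c\}$ passes through $1=[1:1:1:1]$. Put $u=b/c$. We claim that $\xi\mapsto\xi(u)|_C$ defines a surjection $T_X|_C\to\mc O_C$. By \eqref{eq:quotient}, this gives $\vep(T_X,1)\leq0$.

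Away from the vertex, $C$ lies in the chart $\{c\neq0\}\simeq\mb A^2$, on which $u$ is a coordinate, and the claim is clear. Near the vertex, set $z=1$ and let $\xi$ be a derivation of $\mf k[a,b,c]/(ac-b^2)$. Comparing linear terms in $c\,\xi(a)+a\,\xi(c)=2b\,\xi(b)$ shows that $\xi(b)$ and $\xi(c)$ vanish at the vertex. In the coordinate $t=a=b=c$ on $C$, the function
\[
\xi(u)|_C=\frac{(\xi(b)-\xi(c))|_C}{t}
\]
is therefore regular. It equals $1$ for the derivation $(a,b,c)\mapsto(2b,c,0)$, which proves the claim.
\end{example}

Finally, our proof uses projectivity through the polytope $P$. It does not address the question, raised at the end of \cite{Cha22}, of whether a smooth complete non-projective fan can satisfy $(\dagger)$.

\end{document}
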